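\documentclass[12pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{microtype}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Con}{Conjecture}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\meas}{meas}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[Irregular primes of level $1$ and $\ell$]{Prime divisors of Bernoulli numbers and the frequency of irregular primes of level $1$ and $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
About $\frac12\log x/\log\log x$ of the numbers $B_k/k$ with $k$ even have a numerator of size at most $x$. We show that on average the irregular primes are at least two thirds as numerous: the sum of $\log(\log x/\log p)$ over the irregular primes $p\le x$ is at least $(\frac13-o(1))\log x/\log\log x$. For most $x$ this improves the best known lower bound for the number of irregular primes by a factor of order $\log\log x/\log\log\log x$. It also shows that $\sum 1/\log p$ diverges over these primes.
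\par For an even character $\chi$ of prime conductor $\ell$ and order $m\ge 3$ we prove a bound of the same order for the $\chi$-irregular primes in the kernel of any character modulo $m$. For example, infinitely many primes $p\equiv1\bmod 3$ divide the class number of $\Q(\zeta_{7p})$, and infinitely many primes $p\equiv 1\bmod 4$ divide that of $\Q(\zeta_{17p})$.
\end{abstract}

\maketitle

\section{Introduction}
Let $B_k$ be the Bernoulli numbers, so that $t/(e^t-1)=\sum_{k\ge0}B_kt^k/k!$. For even $k\ge2$ write $|B_k|/k=N_k/D_k$ in lowest terms. The denominator was determined by von Staudt:
\begin{equation}\label{staudt}
D_k=\prod_{p-1\mid k}p^{1+\nu_p(k)},
\end{equation}
where $\nu_p$ is the $p$-adic valuation. No comparable description of $N_k$ is known. An odd prime $p$ is called \emph{$B$-irregular} if it divides one of $N_2,N_4,\ldots,N_{p-3}$. Kummer proved that this happens exactly when $p$ divides the class number of the cyclotomic field $\Q(\zeta_p)$.

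Let $\mc P_B$ be the set of $B$-irregular primes. For any set $\mc S$ of primes, $\mc S(x)$ will be the number of its elements up to $x$. Jensen \cite{Jensen} showed that $\mc P_B$ is infinite. Siegel \cite{Siegel} was led by a probabilistic model to the following prediction, which fits the computations of Hart, Harvey and Ong \cite{HHO} very well.

\begin{Con}[Siegel]\label{con:siegel}
We have $\mc P_B(x)\sim(1-e^{-1/2})\,x/\log x$.
\end{Con}

What has been proved is much weaker. Luca, Pizarro-Madariaga and Pomerance \cite{LPP} obtained $\mc P_B(x)\ge(1-o(1))\log\log x/\log\log\log x$. The current record, from a recent note of Lai \cite{Lai}, is
\begin{equation}\label{lai}
\mc P_B(x)\ge(1-o(1))\frac{\log x\,\log\log\log x}{(\log\log x)^2}.
\end{equation}
Both proofs find their primes among the divisors of the numerators $N_k\le x$. Since $\log N_k\sim k\log k$, the number of such $k$ is asymptotic to $\frac12\mc L(x)$, where
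\[
\mc L(x):=\frac{\log x}{\log\log x}.
\]
Thus, if every large $N_k$ had a prime factor dividing no earlier one, as in Zsigmondy's theorem on $\ell^k-1$, we would get $\mc P_B(x)\ge(\frac12-o(1))\mc L(x)$. No such theorem is available, and \eqref{lai} supplies a new prime for only a vanishing proportion of the weights $k$.

In this paper we reach the order of magnitude $\mc L(x)$: for all $x$ after a mild averaging, and for most $x$ without it. For generalized Bernoulli numbers we do so inside the principal residue class. This remains far from Conjecture \ref{con:siegel}, and we prove nothing about regular primes.

\subsection{The connection with Ramanujan style congruences}
The constant term of the Eisenstein series of weight $k$ and level $1$ is $-B_k/2k$. The irregular primes are therefore the moduli of congruences such as Ramanujan's $\tau(n)\equiv\sigma_{11}(n)\bmod 691$. At prime level $\ell$ the corresponding role is played by the prime divisors of the numbers $H_k=(1-\ell^k)B_k/k$, see Kumar et al.\ \cite{KKMS}. Moree and Sgobba \cite{MS} showed that a prime $p\nmid 2\ell$ divides some $H_k$ with $k$ even if and only if
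\begin{equation}\label{three}
\ord_p(\ell^2)<\frac{p-1}2,\qquad\text{or}\qquad \ell^{p-1}\equiv1\bmod{p^2},\qquad\text{or}\qquad p\in\mc P_B.
\end{equation}
Their lower bounds, like those of Hu et al.\ \cite{HKMS} for $\ell=2$, come from the first alternative. On the second there has been recent progress by Bachmann \cite{Bachmann} and Ogarko \cite{Ogarko}. Our subject is the third, which is the one that does not come from the Euler factor at $\ell$.

\subsection{Counting $B$-irregular primes}
We average the counting function with respect to $\log\log t$ and put
\[
\mc S^*(x):=\int_2^x\mc S(t)\frac{dt}{t\log t}=\sum_{p\in\mc S,\ p\le x}\log\frac{\log x}{\log p}.
\]
This is normalized so that $\mc S(x)\sim c\,\mc L(x)$ implies $\mc S^*(x)\sim c\,\mc L(x)$.

\begin{Thm}\label{thm:B}
As $x$ tends to infinity,
\[
\mc P_B^*(x)\ge\Big(\frac13-O\Big(\frac{\log\log\log x}{\log\log x}\Big)\Big)\frac{\log x}{\log\log x}.
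\]
\end{Thm}

\begin{Cor}\label{cor:B}
Let $\epsilon>0$.\\
{\rm 1)} For all large $x$ there is a $t$ with $x^{1/(\log\log x)^2}\le t\le x$ and $\mc P_B(t)\ge(\frac13-\epsilon)\mc L(t)$.\\
{\rm 2)} The values of $\log\log x$ for which $\mc P_B(x)<\epsilon\,\mc L(x)$ form a set of real numbers of upper density at most $18\epsilon$.\\
{\rm 3)} We have
\[
\sum_{p\in\mc P_B,\ p\le x}\frac1{\log p}\ge\Big(\frac13-o(1)\Big)\log\log\log x.
\]
\end{Cor}

The bound \eqref{lai} is compatible with the convergence of the series in part 3. For the exceptional $x$ in part 2, should there be any, we do not improve on \eqref{lai}. In Sect.\,\ref{sec:limits} we explain why the information that we use cannot give Theorem \ref{thm:B} with a constant larger than $\frac12$.

\subsection{Counting $\chi$-irregular primes in the principal class}
Jensen's primes are congruent to $3$ modulo $4$. Extending work of Montgomery \cite{Montgomery}, Mets\"ankyl\"a \cite{Met} proved that infinitely many irregular primes lie \emph{outside} any given proper subgroup of $(\Z/m\Z)^*$. Arguments of this type do not produce primes \emph{inside} a subgroup. It is an open problem whether infinitely many $B$-irregular primes are congruent to $1$ modulo $3$, or to $1$ modulo $4$. We do not solve it, but we settle its analogue for Eisenstein series of level $\ell$ with a suitable character.

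Let $\ell$ be a prime and $\chi$ an even Dirichlet character modulo $\ell$ of order $m\ge3$. For even $k\ge2$ put
\[
b_k:=L(1-k,\chi)=-\frac{B_{k,\chi}}k\in\Q(\zeta_m).
\]
Then $b_k/2$ is the constant term of the Eisenstein series of weight $k$, level $\ell$ and character $\chi$ whose $n$-th coefficient is $\sum_{d\mid n}\chi(d)d^{k-1}$.

\begin{Def}[$\chi$-irregularity]
A prime $p\nmid2\ell m$ is \emph{$\chi$-irregular} if some prime ideal of $\Q(\zeta_m)$ above $p$ divides one of $b_2,b_4,\ldots,b_{p-1}$. Given a Dirichlet character $\psi$ modulo $m$, we let $\mc P_{\chi,\psi}$ be the set of $\chi$-irregular primes $p$ with $\psi(p)=1$.
\end{Def}

Ernvall \cite{Ernvall} showed that there are infinitely many $\chi$-irregular primes.

\begin{Thm}\label{thm:chi}
For every character $\psi$ modulo $m$ the set $\mc P_{\chi,\psi}$ is infinite. Indeed, for all large $x$,
\[
\mc P_{\chi,\psi}^*(x)\ge\frac1{6\varphi(m)^4}\,\frac{\log x}{\log\log x}.
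\]
\end{Thm}

By Lemma \ref{lem:tauber} below, the three parts of Corollary \ref{cor:B} carry over to $\mc P_{\chi,\psi}$, with constants depending on $m$.

\begin{Cor}\label{cor:class}
Let $m$ be $4$ or a power of an odd prime, and let $\ell\equiv1\bmod{2m}$ be a prime. Then infinitely many primes $p\equiv1\bmod m$ divide the class number of $\Q(\zeta_{\ell p})$, and the sum of $1/\log p$ over these primes diverges.
\end{Cor}

\subsection{The method}
We do not try to show that the $N_k$ are multiplicatively independent. Instead we make use of each dependence. Go through the values $\zeta(k)$ in decreasing order of $k$. If a value is independent of the previous ones, it forces an additional prime. Otherwise, since $\log\zeta(k)$ exceeds three times the sum of the previous logarithms, the relation expressing $\zeta(k)$ has an exponent of size at least $3$. This lets us triple the index of a lattice of exponent vectors. A large index requires large exponents, or many of them, and so forces the primes involved to be small. The function $\mc P_B^*$ registers both additional primes and small primes.

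\section{Preliminaries}
\subsection{Basic properties of the numbers $N_k$}
Euler's formula for $\zeta(k)$, with $k\ge2$ even, can be written as
\begin{equation}\label{euler}
\zeta(k)=\frac{(2\pi)^kN_k}{T_k},\qquad T_k:=2\,(k-1)!\,D_k.
\end{equation}
By \eqref{staudt} and Chebyshev's estimate we have $\log D_k\ll k$, and so
\begin{equation}\label{size}
\log N_k=k\log k+O(k),\qquad\log T_k=k\log k+O(k).
\end{equation}
The Euler product gives $\log\zeta(k)=\sum_q\sum_{e\ge1}q^{-ek}/e$, with $q$ running over the primes. Comparing term by term, we see that
\begin{equation}\label{quarter}
0<\log\zeta(k+2)\le\tfrac14\log\zeta(k).
\end{equation}

\begin{Lem}\label{lem:Nk}
Every prime divisor $p$ of $N_k$ is $B$-irregular.
\end{Lem}
\begin{proof}
As $p\nmid D_k$, we have $p-1\nmid k$. Hence $k\equiv k'\bmod{(p-1)}$ for some even $k'$ with $2\le k'\le p-3$. Kummer's congruence \cite[Cor.\,5.14]{Wash} gives $p\mid N_{k'}$.
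\end{proof}

\subsection{Basic properties of the numbers $b_k$}
Let $\chi$ be as in the introduction. Put $K=\Q(\zeta_m)$, $G=(\Z/m\Z)^*$ and $g=\varphi(m)$. For $a\in G$ let $\sigma_a$ be the automorphism of $K$ with $\sigma_a(\zeta_m)=\zeta_m^a$. Whenever $\chi$ is involved, implied constants may depend on $\ell$. We have
\begin{equation}\label{genB}
B_{k,\chi}=\sum_{n=1}^{\ell}\chi(n)\sum_{i=0}^k\binom kiB_i\,\ell^{i-1}n^{k-i},
\end{equation}
see \cite[Prop.\,4.1]{Wash}, and hence $\sigma_a(b_k)=L(1-k,\chi^a)$. For even $k\ge2$ the functional equation \cite[Theorem 12.11]{Apostol} reads
\begin{equation}\label{functional}
\sigma_a(b_k)=C_k\,\tau(\chi^a)\,L(k,\bar\chi^a),\qquad C_k=(-1)^{k/2}\frac{2\,\ell^{k-1}(k-1)!}{(2\pi)^k},
\end{equation}
where $\tau(\chi^a)$ is the Gauss sum. In particular $b_k\ne0$.

\begin{Lem}\label{lem:bk}
Let $k\ge2$ be even.\\
{\rm 1)} If $\mathfrak p$ is a prime ideal of $K$ above $p\nmid2\ell m$ and $\nu_{\mathfrak p}(b_k)\ne0$, then $p$ is $\chi$-irregular.\\
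{\rm 2)} We have $\sum_{\mathfrak p}|\nu_{\mathfrak p}(b_k)|\log\mathrm N\mathfrak p\le gk\log k+O(k)$.
\end{Lem}
\begin{proof}
1) Embed $K$ in $\overline{\Q}_p$ according to $\mathfrak p$, and let $\omega$ be the Teichm\"uller character. By \cite[Theorem 5.11]{Wash},
\[
L_p(1-k',\chi\omega^k)=(1-\chi(p)p^{k'-1})\,b_{k'}\qquad\text{for all }k'\ge2\text{ with }k'\equiv k\bmod{(p-1)}.
\]
The character $\chi\omega^k$ is non-trivial and its conductor is not divisible by $p^2$. By \cite[Cor.\,5.13]{Wash} the values of $L_p(s,\chi\omega^k)$ at the integers are therefore $p$-integral and congruent to each other modulo $p$. So $\nu_{\mathfrak p}(b_k)>0$, and $\mathfrak p$ divides $b_{k'}$ for the even $k'\equiv k\bmod{(p-1)}$ with $2\le k'\le p-1$.

2) Put $Q=\ell k\prod_{q\le k+1}q$, so that $\log Q\ll k$. By \eqref{genB} and the von Staudt--Clausen theorem $Qb_k$ is an algebraic integer. Thus $|\nu_{\mathfrak p}(b_k)|\le\nu_{\mathfrak p}(Qb_k)+\nu_{\mathfrak p}(Q)$, and the sum is at most $\log|\mathrm N(b_k)|+2g\log Q$. By \eqref{functional} we have $\log|\sigma_a(b_k)|=k\log k+O(k)$ for every $a\in G$.
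\end{proof}

\section{Further preliminaries}
\subsection{An index inequality}
In this subsection vectors are indexed by the integers $j$ with $j_0\le j\le y$, and $\|u\|=\sum_j|u(j)|$. We fix real numbers
\[
\rho\ge w_{j_0}\ge w_{j_0+1}\ge\cdots\ge w_y\ge1
\]
and a vector $\lambda$ of positive real numbers such that
\begin{equation}\label{decay}
\lambda(j+1)\le\frac{\lambda(j)}{\rho+1}\qquad(j_0\le j<y).
\end{equation}
Summing a geometric series, we find that
\begin{equation}\label{dominant}
\lambda(j)>\rho\sum_{i>j}\lambda(i).
\end{equation}

\begin{Lem}\label{lem:exchange}
Let $M$ be an integer matrix with rows $M_{j_0},\ldots,M_y$, and suppose that $\lambda$ is a real linear combination of its columns. Then $M$ has a minor $\Delta$, formed with a set of rows $I$, such that
\[
|\Delta|\prod_{i\in I}w_i\ge\prod_{j=j_0}^yw_j.
\]
\end{Lem}
\begin{proof}
Let $\Gamma_j$ be the group generated by $M_j,\ldots,M_y$. By descending induction we construct sets $I_j\subseteq\{j,\ldots,y\}$ with the following properties. The rows $M_i$ with $i\in I_j$ form a basis of $\Gamma_j\otimes\Q$, and the index $d_j$ in $\Gamma_j$ of the group they generate satisfies
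\begin{equation}\label{invariant}
d_j\prod_{i\in I_j}w_i\ge\prod_{i=j}^yw_i.
\end{equation}
We start with $\Gamma_{y+1}=0$, $I_{y+1}=\emptyset$ and $d_{y+1}=1$. Suppose that $I_{j+1}$ has been found.

\emph{Case 1: $M_j\notin\Gamma_{j+1}\otimes\Q$.} Then $\Gamma_j=\Gamma_{j+1}\oplus\Z M_j$. With $I_j=I_{j+1}\cup\{j\}$ we have $d_j=d_{j+1}$, and \eqref{invariant} follows.

\emph{Case 2: $M_j=\sum_{i\in I_{j+1}}c_iM_i$ with $c_i\in\Q$.} Every column of $M$ satisfies this linear relation, and hence so does $\lambda$. That is, $\lambda(j)=\sum_{i\in I_{j+1}}c_i\lambda(i)$. By \eqref{dominant} there is an $a\in I_{j+1}$ with $|c_a|\ge\rho$. Let $I_j$ be obtained from $I_{j+1}$ by replacing $a$ with $j$. The rows indexed by $I_{j+1}$ generate a subgroup of $\Gamma_j$ of index $[\Gamma_j:\Gamma_{j+1}]\,d_{j+1}$. The matrix expressing the new rows in terms of the old ones has determinant $\pm c_a$. Therefore
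\[
d_j=|c_a|\,[\Gamma_j:\Gamma_{j+1}]\,d_{j+1}\ge\rho\,d_{j+1}\ge w_jd_{j+1}.
\]
As $w_j\ge w_a$, we again obtain \eqref{invariant}.

Now put $I=I_{j_0}$. The rows indexed by $I$ are linearly independent, so they have a non-zero minor $\Delta$ of order $|I|$. The matrix they form factors as $CM'$, where the rows of the integer matrix $M'$ are a basis of $\Gamma_{j_0}$ and $|\det C|=d_{j_0}$. Hence $d_{j_0}$ divides $\Delta$, and the lemma follows from \eqref{invariant}.
\end{proof}

In our applications the columns are of two kinds. The vectors $v$ below hold the exponents of the primes that we wish to count, and the vectors $u$ account for all other factors.

\begin{Prop}\label{prop:key}
Let $\mc U$ and $\mc V$ be finite families of non-zero integer vectors, and suppose that $\lambda$ is a real linear combination of their members. Let $Y$ and $s_v$, for $v\in\mc V$, be positive numbers such that
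\begin{equation}\label{rows}
\sum_{v\in\mc V}s_v|v(j)|\le\frac Y{w_j}\qquad(j_0\le j\le y).
\end{equation}
Then $s_v\le Y$ for every $v\in\mc V$, and
\[
\sum_{v\in\mc V}\log\frac Y{s_v}\ge\sum_{j=j_0}^y\log w_j-\sum_{u\in\mc U}\log(\rho\|u\|).
\]
\end{Prop}
\begin{proof}
The first assertion follows from \eqref{rows}, as each $v$ has an entry of absolute value at least $1$. Apply Lemma \ref{lem:exchange} to the matrix whose columns are the members of $\mc U$ and $\mc V$. Let $\mc U'\subseteq\mc U$ and $\mc V'\subseteq\mc V$ be the columns occurring in $\Delta$. In the corresponding square matrix multiply row $i$ by $w_i$ for each $i\in I$, and column $v$ by $s_v/Y$ for each $v\in\mc V'$.

In the resulting matrix the absolute values in the column of $u\in\mc U'$ add up to at most $\rho\|u\|$. In each row the absolute values in the columns from $\mc V'$ add up to at most $1$, by \eqref{rows}. So every minor formed with columns from $\mc V'$ alone has absolute value at most $1$. Expanding successively along the columns from $\mc U'$ gives
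\[
|\Delta|\prod_{i\in I}w_i\prod_{v\in\mc V'}\frac{s_v}Y\le\prod_{u\in\mc U'}\rho\|u\|.
\]
Together with Lemma \ref{lem:exchange} this yields
\[
\prod_{j=j_0}^yw_j\le\prod_{v\in\mc V'}\frac Y{s_v}\prod_{u\in\mc U'}\rho\|u\|.
\]
Since always $Y/s_v\ge1$ and $\rho\|u\|\ge1$, the products may be extended over $\mc V$ and $\mc U$.
\end{proof}

\subsection{Removing the average}
\begin{Lem}\label{lem:tauber}
Let $c>0$, and let $\mc S$ be a set of primes with $\mc S^*(x)\ge c\,\mc L(x)$ for all large $x$.\\
{\rm 1)} If $0<c'<c$ and $x$ is large, then $\mc S(t)\ge c'\mc L(t)$ for some $t$ with $x^{1/(\log\log x)^2}\le t\le x$.\\
{\rm 2)} For $\epsilon>0$, the values of $\log\log x$ for which $\mc S(x)<\epsilon\,\mc L(x)$ have upper density at most $6\epsilon/c$.\\
{\rm 3)} We have $\sum_{p\in\mc S,\,p\le x}1/\log p\ge c\log\log\log x-O(1)$.
\end{Lem}
\begin{proof}
Write $z=\log\log x$, $n(z)=\mc S(x)$ and $f(z)=e^z/z=\mc L(x)$. The function $n$ is non-decreasing and vanishes for $z\le-1$. The hypothesis says that, for some $z_0\ge2$,
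\begin{equation}\label{hyp}
\int_{-\infty}^zn(u)\,du\ge cf(z)\qquad(z\ge z_0).
\end{equation}

1) If $n(u)<c'f(u)$ throughout $[z-2\log z,z]$, then the integral in \eqref{hyp} is at most
\[
(z+1)\,c'f(z-2\log z)+c'\int_{z-2\log z}^zf(u)\,du=(c'+o(1))f(z).
\]
This is impossible for large $z$.

2) Put $\mc E=\{z\ge z_0:n(z)<\epsilon f(z)\}$ and $A=c/(2\epsilon)$. For each $z\in\mc E$ there is a $t\ge A$ with
\begin{equation}\label{witness}
n(z-t)\ge\epsilon(A/t)^2f(z),
\end{equation}
since otherwise the integral in \eqref{hyp} would be smaller than
\[
\epsilon f(z)\Big(A+\int_A^\infty(A/t)^2\,dt\Big)=cf(z).
\]
Note that $z-t>-1$. If $u\in\mc E\cap[z-t,z]$, then \eqref{witness} and the monotonicity of $n$ give $f(u)>(A/t)^2f(z)$. The logarithmic derivative of $f$ is at least $\frac12$ on $[2,\infty)$, so $z-u\le4\log(t/A)\le2t/A$. As $1\le t/A$, it follows that
\[
\meas\big(\mc E\cap[z-t,z+1]\big)\le3t/A.
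\]
Given $Z$, choose $z_1\in\mc E\cap[z_0,Z]$ within distance $1$ of the supremum of this set, and a corresponding $t_1$. Then choose $z_2$ and $t_2$ in the same way for $\mc E\cap[z_0,z_1-t_1)$, and continue until the set is empty. The intervals $[z_i-t_i,z_i]$ are disjoint and lie in $[-1,Z]$, while the intervals $[z_i-t_i,z_i+1]$ cover $\mc E\cap[z_0,Z]$. Hence this set has measure at most $3(Z+1)/A=6\epsilon(Z+1)/c$.

3) For $s>0$ we have $\int_s^\infty\log(Y/s)\,Y^{-2}\,dY=1/s$. Therefore
\[
\sum_{p\in\mc S,\ p\le x}\frac1{\log p}\ge\int_{\log2}^{\log x}\mc S^*(e^Y)\frac{dY}{Y^2}\ge c\int_2^{\log x}\frac{dY}{Y\log Y}-O(1).\qedhere
\]
\end{proof}

\section{Counting $B$-irregular primes}
In this section vectors are indexed by $1\le j\le y$. We want to apply Proposition \ref{prop:key} to the logarithm of \eqref{euler}. If we took for $\mc U$ the exponent vectors of the primes dividing the numbers $T_{2j}$, the sum over $\mc U$ would exceed the main term. However, consecutive primes have nearly the same exponent in most factorials, and so it pays to pass to differences.

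\begin{Lem}\label{lem:factorial}
For large $y$ there is a family $\mc U$ of non-zero integer vectors whose real span contains the vector $(2j\log2\pi-\log T_{2j})_{j\le y}$, and for which
\[
\sum_{u\in\mc U}\log(3\|u\|)\ll\frac{y\log\log y}{\log y}.
\]
\end{Lem}
\begin{proof}
For a prime $q\le2y+1$ let $t_q$ be the vector $(\nu_q(T_{2j}))_{j\le y}$. By \eqref{staudt} no larger prime divides any of these $T_{2j}$. So the given vector lies in the span of $(j)_{j\le y}$ and the $t_q$. Put $R=y/\log y$. The same space is spanned by the following vectors, and we let $\mc U$ consist of the non-zero ones among them:
\begin{itemize}
\item[(a)] the vector $(j)_{j\le y}$, the $t_q$ with $q\le R$, and $t_q$ for the least prime $q>R$;
\item[(b)] the differences $t_q-t_{q'}$ for consecutive primes $R<q<q'\le2y+1$.
\end{itemize}
There are $O(y/\log^2y)$ vectors of type (a). By \eqref{size} each has norm at most $y^3$, so they contribute $O(y/\log y)$ to the sum.

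If $q>R$, then $q(q-1)>2y$, and hence by \eqref{staudt}
\[
t_q(j)=\Big\lfloor\frac{2j-1}q\Big\rfloor+\begin{cases}1&\text{if }q-1\mid2j;\\0&\text{otherwise}.\end{cases}
\]
The last term is non-zero for $O(\log y)$ values of $j$. The difference $\lfloor n/q\rfloor-\lfloor n/q'\rfloor$ is the number of integers $a\ge1$ with $aq\le n<aq'$. Summing over $n<2y$ we get
\[
\|t_q-t_{q'}\|\le\sum_{a\le2y/q}a(q'-q)+O(\log y)\ll(q'-q)\log^2y.
\]
Since $\log(q'-q)\le\log\log y+(q'-q)/\log y$, it follows that a non-zero vector $u$ of type (b) satisfies
\[
\log(3\|u\|)\le3\log\log y+\frac{q'-q}{\log y}+O(1).
\]
There are $O(y/\log y)$ such vectors, and the gaps $q'-q$ add up to at most $2y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $x$ be large, and put
\[
Y=\log x,\qquad j_0=1,\qquad y=\lfloor\mc L(x)/2\rfloor,\qquad\rho=3,\qquad w_j=\min\{3,y/j\}.
\]
By \eqref{quarter} the numbers $\lambda(j)=\log\zeta(2j)$ satisfy \eqref{decay}. For each prime $p$ dividing $N_2N_4\cdots N_{2y}$ we include in $\mc V$ the vector $v=(\nu_p(N_{2j}))_{j\le y}$, with $s_v=\log p$. Let $\mc U$ be as in Lemma \ref{lem:factorial}. By \eqref{euler} the vector $\lambda$ lies in the real span of $\mc U$ and $\mc V$.

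As $Y/y$ tends to infinity, \eqref{size} shows that for $j\le y$ and large $x$,
\[
\sum_{v\in\mc V}s_v|v(j)|=\log N_{2j}\le2j\big(\log y+O(1)\big)\le2j\log Y\le\frac{jY}y\le\frac Y{w_j}.
\]
Thus Proposition \ref{prop:key} applies. The primes belonging to $\mc V$ are at most $x$, and they are $B$-irregular by Lemma \ref{lem:Nk}. Hence
\[
\mc P_B^*(x)\ge\sum_{v\in\mc V}\log\frac Y{s_v}\ge\sum_{j=1}^y\log w_j-O\Big(\frac{y\log\log y}{\log y}\Big).
\]
Here
\[
\sum_{j=1}^y\log w_j=y\Big(\frac{\log3}3+\int_{1/3}^1\log\frac1t\,dt\Big)+O(1)=\frac{2y}3+O(1).
\]
Since $y=\mc L(x)/2+O(1)$ and $\log y\sim\log\log x$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
By Theorem \ref{thm:B} we may apply Lemma \ref{lem:tauber} to $\mc P_B$ with any $c<\frac13$.
\end{proof}

\section{$\chi$-irregular primes in arithmetic progression}
As $m\ge3$, there is a non-principal character modulo $m$. The set $\mc P_{\chi,\psi}$ only becomes larger when $\psi$ is replaced by the principal character. So in proving Theorem \ref{thm:chi} we may assume that $\psi$ has order $r>1$.

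\subsection{Eliminating the primes outside the kernel}
For $a\in G$ define the integer
\[
n_a=\sum_{1\le i\le r,\ (i,r)=1}\psi(a)^i.
\]
We have $|n_a|\le g$, $n_1\ne0$ and $\sum_{a\in G}n_a=0$. For even $k\ge2$ put
\[
\beta_k=\prod_{a\in G}\sigma_a(b_k)^{n_a}\in K^*.
\]
By Lemma \ref{lem:bk}.2,
\begin{equation}\label{betasize}
\sum_{\mathfrak p}|\nu_{\mathfrak p}(\beta_k)|\log\mathrm N\mathfrak p\le g^3k\log k+O(k).
\end{equation}

\begin{Lem}\label{lem:support}
If $\mathfrak p$ lies above $p\nmid2\ell m$ and $\nu_{\mathfrak p}(\beta_k)\ne0$, then $p\in\mc P_{\chi,\psi}$.
\end{Lem}
\begin{proof}
Some conjugate of $\mathfrak p$ occurs in $b_k$, so $p$ is $\chi$-irregular by Lemma \ref{lem:bk}.1. Let $D$ be the subgroup of $G$ generated by $p$. Since $\sigma_p$ fixes $\mathfrak p$, the valuation $\nu_{\mathfrak p}(\sigma_a(b_k))$ depends only on the coset $aD$. Suppose that $\psi(p)\ne1$. Then every $\psi^i$ with $(i,r)=1$ is non-trivial on $D$, and so the $n_a$ add up to zero on each coset of $D$. This gives $\nu_{\mathfrak p}(\beta_k)=0$, a contradiction.
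\end{proof}

The next lemma shows that the cancellation in $\beta_k$ is not complete.

\begin{Lem}\label{lem:betalog}
There are non-zero complex numbers $\kappa$ and $\gamma$ and an integer $q_0\ge2$, all independent of $k$, such that
\[
\beta_k=\kappa\exp(Z_k),\qquad Z_k=(\gamma+o(1))\,q_0^{-k}\qquad(k\to\infty).
\]
\end{Lem}
\begin{proof}
Insert \eqref{functional} in the definition of $\beta_k$. The factor $C_k$ cancels because $\sum n_a=0$. Using the Euler products we obtain $\beta_k=\kappa\exp(Z_k)$, where
\[
\kappa=\prod_{a\in G}\tau(\chi^a)^{n_a},\qquad Z_k=\sum_q\sum_{e\ge1}\frac{\theta(q^e)}{e\,q^{ek}},\qquad\theta=\sum_{a\in G}n_a\bar\chi^a.
\]
As $\chi$ has order $m$, the characters $\bar\chi^a$ with $a\in G$ are distinct, and hence linearly independent. Since $n_1\ne0$, the function $\theta$ is non-zero on some primitive residue class modulo $\ell$. By Dirichlet's theorem this class contains a prime. Let $q_0=q^e$ be the least prime power with $\theta(q_0)\ne0$. As $\theta$ is bounded, the assertion holds with $\gamma=\theta(q_0)/e$.
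\end{proof}

\subsection{The proof of Theorem \ref{thm:chi}}
\begin{proof}
Put $\lambda(j)=\operatorname{Re}(Z_{2j}/\gamma)$, so that $\lambda(j)\sim q_0^{-2j}$. Fix $j_0\ge1$ such that $0<\lambda(j+1)\le\lambda(j)/3$ for all $j\ge j_0$. Then \eqref{decay} holds with $\rho=2$.

We next write $\lambda$ as a combination of integer vectors. Let $h$ be the class number of $K$, and $\eta_1,\ldots,\eta_d$ a system of fundamental units. By Dirichlet's unit theorem each ideal $\mathfrak p^h$ has a generator $\varpi_{\mathfrak p}$ with $\big|\log|\sigma_a(\varpi_{\mathfrak p})|\big|\ll\log\mathrm N\mathfrak p$ for all $a\in G$. The number
\[
\xi_k=\beta_k^h\prod_{\mathfrak p}\varpi_{\mathfrak p}^{-\nu_{\mathfrak p}(\beta_k)}
\]
is a unit. By \eqref{functional} and \eqref{betasize} we have $\big|\log|\sigma_a(\xi_k)|\big|\ll k\log k$ for all $a\in G$. So $\xi_k$ is a $2m$-th root of unity times $\prod_n\eta_n^{e_n(k)}$, with integers $e_n(k)\ll k\log k$. Using principal values of the logarithms, we conclude that
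\begin{equation}\label{logrelation}
hZ_k=-h\log\kappa+\frac{\pi i}m\,e_0(k)+\sum_{n=1}^de_n(k)\log\eta_n+\sum_{\mathfrak p}\nu_{\mathfrak p}(\beta_k)\log\varpi_{\mathfrak p}
\end{equation}
for some integer $e_0(k)$. Comparing imaginary parts and using \eqref{betasize} gives $e_0(k)\ll k\log k$.

Let $x$ be large, and put
\[
Y=\log x,\qquad y=\Big\lfloor\frac{\mc L(x)}{4g^3}\Big\rfloor,\qquad w_j=2\quad(j_0\le j\le y).
\]
Let $\mc V$ consist of the non-zero vectors $v=(\nu_{\mathfrak p}(\beta_{2j}))_j$ with $\mathfrak p\nmid2\ell m$, and put $s_v=\log p$, where $p$ is the prime below $\mathfrak p$. Let $\mc U$ consist of the non-zero vectors among
\[
(1)_j,\qquad(e_n(2j))_j\quad(0\le n\le d),\qquad(\nu_{\mathfrak p}(\beta_{2j}))_j\quad(\mathfrak p\mid2\ell m).
\]
Dividing \eqref{logrelation} by $h\gamma$ and taking real parts shows that $\lambda$ lies in the real span of $\mc U$ and $\mc V$. The family $\mc U$ has boundedly many members, each of norm $O(y^2\log y)$. Since $Y/y$ tends to infinity, \eqref{betasize} gives, for $j\le y$ and large $x$,
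\[
\sum_{v\in\mc V}s_v|v(j)|\le2g^3y\big(\log y+O(1)\big)\le2g^3y\log Y\le\frac Y2.
\]
So Proposition \ref{prop:key} applies. By Lemma \ref{lem:support} the rational primes belonging to $\mc V$ lie in $\mc P_{\chi,\psi}$. They are at most $x$, and each accounts for at most $g$ members of $\mc V$. Therefore
\[
g\,\mc P_{\chi,\psi}^*(x)\ge\sum_{v\in\mc V}\log\frac Y{s_v}\ge y\log2-O(\log y).
\]
It remains to note that $(\log2)/4>1/6$.
\end{proof}

\subsection{The proof of Corollary \ref{cor:class}}
\begin{proof}
Since $2m\mid\ell-1$, there is a character $\chi$ modulo $\ell$ of order $m$, and it is even. The group $G$ is cyclic, so it has a faithful character $\psi$. By Theorem \ref{thm:chi} and Lemma \ref{lem:tauber}.3 the sum of $1/\log p$ over the $\chi$-irregular primes $p\equiv1\bmod m$ diverges.

It remains to recall why a $\chi$-irregular prime $p$ divides the relative class number $h^-$ of $\Q(\zeta_{\ell p})$. Suppose that $\mathfrak p\mid b_k$ with $k$ even, and work in $\overline{\Q}_p$ as in the proof of Lemma \ref{lem:bk}. By \cite[Theorem 4.17]{Wash}, up to sign and a power of $2$ the number $h^-$ equals $\ell p\prod_\eta B_{1,\eta}$, with $\eta$ running over the odd primitive characters of conductor dividing $\ell p$.

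If $\eta$ has conductor $\ell$, then $B_{1,\eta}$ is clearly $p$-integral, and so is $pB_{1,\omega^{-1}}$. For every other $\eta$ we have $B_{1,\eta}=-L_p(0,\eta\omega)$ with $\eta\omega$ non-trivial, and this is $p$-integral by \cite[Cor.\,5.13]{Wash}. One of these characters is $\eta=\chi\omega^{k-1}$. For it the same result gives $B_{1,\eta}\equiv-b_k\bmod p$, which is not a unit. Hence $p\mid h^-$.
\end{proof}

\section{Earlier work and the limits of the method}
\subsection{Earlier work on the counting function}
Products of even zeta values were used to study the prime factors of Bernoulli numerators by Luca and Pizarro-Madariaga \cite{LP}. The proof in \cite{LPP} combines sieve methods, Siegel's lemma and linear forms in logarithms. That paper also obtains $\mc P_B(x)\gg\log x/(\log\log x)^2$ conditionally on conjectures from Diophantine approximation.

Closest to the present paper is the note of Lai \cite{Lai}, who attributes its proof to GPT-6.3 Astra. There the Euler product is used to exhibit many distinct products $\prod_j\zeta(2j)^{c_j}$, and their number is compared with the number of possible exponent vectors. The idea of playing the decay of $\log\zeta(2j)$ against the factorization \eqref{euler} thus already appears there. In \cite{Lai} every prime is allowed the same range of exponents, whatever its size, and the primes dividing the factorials cost about as much as irregular primes do. Proposition \ref{prop:key} and Lemma \ref{lem:factorial} remove these two losses, at the price of the average in Theorem \ref{thm:B}. Bounding the minors of a matrix of exponents in terms of heights is a classical device in the study of multiplicative dependence, cf.\ Loxton and van der Poorten \cite{LvdP}.

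\subsection{The limits of the method}\label{sec:limits}
Let $N_k'$ be the least prime exceeding $N_k$. Huxley \cite{Huxley} proved that the gap following a prime $q$ is $O(q^{7/12+\epsilon})$. Hence $\log N_k'-\log N_k\ll N_k^{-1/3}$, which is $O(C^{-k})$ for every $C>1$. So the numbers $N_k'$ satisfy \eqref{euler}, with the same denominators, up to an error that is eventually smaller than any given term of the Euler product. In particular \eqref{size} holds for them, and so does the analogue of \eqref{quarter} for large $k$.

Yet the set of primes $\{N_k'\}$ has at most $(\frac12+o(1))\mc L(x)$ elements up to $x$. An argument that uses only this information therefore cannot improve the order of magnitude in Theorem \ref{thm:B}, nor raise the constant $\frac13$ above $\frac12$. Further progress towards Conjecture \ref{con:siegel} of this kind needs a way of showing that the numerators $N_k$ often have several prime factors.

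\end{document}
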